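# Angle Selection and Coarsening in Spreading Wax Rifts

Claude

*Autonomous unpublished manuscript*

We present a dynamical theory of the zig-zag rift between two freezing wax plates pulled apart at a rate $v$. The geometrical law $\cos\varphi=v_g/v$, with $v_g$ the growth velocity of a plate edge, gives the angle of a straight segment. It does not say how a zig-zag forms or why it coarsens. We assume that the wax freezing in excess of $v_g$ is shared unequally, in favor of the plate that protrudes. For the resulting equation of motion we prove that a perturbed rift evolves into a zig-zag, and we obtain its angle in closed form. The geometrical angle emerges as a strict upper bound, approached exponentially with the height of the teeth. The same equation produces the observed merging of three apices into one and determines the growth rate of the slow instability that drives later coarsening.

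---

Freezing wax has served as a laboratory model of sea-floor spreading since the experiments of Oldenburg and Brune [1]. Ragnarsson, Ford, Santangelo and Bodenschatz [2] mapped the rift patterns as a function of the spreading rate and found an open zig-zag rift at high rates. They explained its angle by requiring that edges growing at a velocity $v_g$ keep up with the plates, which gives $\varphi=\varphi_g\equiv\arccos(v_g/v)$. They also saw the zig-zag coarsen. They noted that this needs unequal growth of the two edges, which their model lacks, and suspected a nonlocal cause. Later work treated zig-zag rifts on lava lakes [3] and the kinematics of wax microplates [4], and simulations identified asymmetric accretion as a source of oceanic transform faults [5]. To our knowledge, however, no equation of motion has been shown to select the angle of the wax rift or to describe its coarsening.

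In this Letter we propose such an equation and analyze it without approximation. We show that the zig-zag develops spontaneously, with an angle that obeys an exact law containing the geometrical one as a limit. We then find which apices are eliminated, what pattern they leave behind, and how fast a fully developed zig-zag destabilizes. The equation is phenomenological, but the results hold for a whole class of sharing rules.

Let the rift run along $x$, and let the plates move along $y$ with velocities $\pm v$, where $v>v_g$. The geometrical model cannot itself serve as an equation of motion. If every edge advanced along its normal at $v_g$, a plate initially confined to $y\ge y_1$ would later be confined to $y\ge y_1+(v-v_g)t$, and every rift of bounded amplitude would open without limit. Growth faster than $v_g$ is in fact observed. At $v=213\ \mu$m/sec, fronts parallel to the $x$-axis moved at no more than $v/4$ [2]. Both of their edges therefore grew at about $160\ \mu$m/sec or more, twice the fitted value $v_g=78.9\ \mu$m/sec.

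We describe the rift by a curve $y=m(x,t)$ of period $L$, with slope $p=m_x=\tan\varphi$ and curvature $\kappa=\varphi_x\cos\varphi$. Its width is taken to be constant, as observed up to about $500\ \mu$m/sec [2], so the two growth velocities add up to $2v\cos\varphi$. Our first assumption is that each edge grows at $v_g$ and receives a share of the remainder:

$$V_\pm=v_g+(1\pm\psi)(v\cos\varphi-v_g)\pm\Gamma\kappa .$$

Here $V_+$ belongs to the plate at $y<m$, the asymmetry satisfies $|\psi|\le1$, and $\Gamma>0$ measures the smoothing of curved edges. The rift moves along its normal at $V_+-v\cos\varphi$, so that

$$m_t=\psi H(p)+\Gamma\varphi_x,\qquad H(p)=v-v_g\sqrt{1+p^2}. \tag{1}$$

The function $H$ is concave and vanishes at $\pm p_g$, where $p_g=\tan\varphi_g$.

Our second assumption is that the protruding plate takes the larger share, as a tip does in other solidification problems [6]:

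$$\psi=f(z),\qquad z=m-y_0(t),\qquad \langle f(z)\rangle=0 . \tag{2}$$

Brackets denote the average over $x$, and $f$ is any smooth odd function with $f'>0$ and $|f|\le1$. The last condition says that neither plate is favored on average. It fixes the reference line $y_0$, which lies between the extremes of $m$ and rises when $m$ rises. We write $F(z)=\int_0^z f$, and denote by $b$ and $\beta$ the least and greatest values of $f'$ on $|z|\le Lp_g/2$. An *apex* is a sign change of $p$, and a *flank* is the piece between two adjacent apices.

Equations (1) and (2) have relatives in other fields. Feedback through the distance from the mean line occurs in the Rakib–Sivashinsky flame equation [7]. A mobility that vanishes at two limiting values occurs in models of phase segregation and chemotaxis, where it produces long-lived plateaus [8]. We borrow from that work the use of a free energy and of an entropy condition at corners.

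The first result holds for any smooth $\psi(x,t)$: *if $|\varphi|<\varphi_g$ initially, then $|\varphi|<\varphi_g$ at all times.* To see this, write $H=(p_g-p)h(p)$ with $h$ smooth. The function $w=p_g-p$ obeys

$$w_t=-(\psi hw)_x+\Gamma\left[\frac{w_x}{1+p^2}\right]_x .$$

This equation is linear and homogeneous in $w$, so $w$ stays positive by the maximum principle. The same applies to $p_g+p$. We consider only such rifts, for which $H>0$ and $|z|\le Lp_g/2$.

On a straight rift, a perturbation of wave number $k\ne0$ grows at the rate $f'(0)(v-v_g)-\Gamma k^2$. A long rift thus becomes unstable just above $v=v_g$. With the opposite sign of $f$ the maximum of $m$ could never rise, so the sign in our second assumption is the one required for a pattern to form.

To find the steady rifts we write Eq. (1) as

$$m_t=H(p)\,[f(z)+a\,p_x],\qquad a=\frac{\Gamma\cos^2\varphi}{H(p)} . \tag{3}$$

Setting the bracket to zero and multiplying by $p=z_x$ gives $F(z)_x+\Gamma\varphi_x\sin\varphi/(v\cos\varphi-v_g)=0$. If $A$ is the maximum of $z$, this integrates to

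$$v\cos\varphi-v_g=(v-v_g)\,e^{-X},\qquad X=\frac{v}{\Gamma}\,[F(A)-F(z)] . \tag{4}$$

Every steady rift other than the straight one therefore oscillates between $z=\pm A$ with congruent flanks. If there are $N$ apices, each flank has length $\lambda=L/N$ along $x$. The angle $\varphi_0$ at the middle of a flank obeys

$$\boxed{\;\cos\varphi_0=\frac{v_g}{v}+\Big(1-\frac{v_g}{v}\Big)\,e^{-vF(A)/\Gamma}\;} \tag{5}$$

The first term is the geometrical law.

We also need to relate $A$ to $\lambda$. On a half flank with $z\ge0$ and $\varphi\ge0$, Eq. (4) reads $\sin(\varphi/2)=\sin(\varphi_g/2)(1-e^{-X})^{1/2}$, where $\sin^2(\varphi_g/2)=(v-v_g)/2v$. For $\varphi<\pi/2$ we have $|d\cot\varphi/d\sin(\varphi/2)|\le\sqrt2/\sin^2(\varphi/2)$. Together with $(1-e^{-X})^{-1/2}\le1+X^{-1/2}$, this yields

$$0\le\cot\varphi-\cot\varphi_g\le2\left[\frac{v}{(v-v_g)X}\right]^{1/2}.$$

Since $F$ is convex, $X\ge Y\equiv vF(A)(A-z)/(\Gamma A)$. The distance from the apex along $x$, $s=\int_z^A\cot\varphi\,dz$, then satisfies

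$$0\le s-\frac{A-z}{p_g}\le4\left[\frac{\Gamma A\,(A-z)}{(v-v_g)F(A)}\right]^{1/2}. \tag{6}$$

Putting $z=0$ and using $F(A)\ge bA^2/2$, we find

$$0\le\frac\lambda2-\frac A{p_g}\le\delta,\qquad \delta\equiv4\left[\frac{2\Gamma}{b\,(v-v_g)}\right]^{1/2}. \tag{7}$$

For $\lambda\gg\delta$ the steady rift is a zig-zag with straight flanks and slightly rounded apices.

We now show that these zig-zags are reached by the dynamics. Define $W(p)$ by $W''=a$ and $W(0)=W'(0)=0$. It is proportional to $\Gamma$, and it is bounded on $[-p_g,p_g]$ because $a$ has only simple poles. The free energy $\mathcal E=\langle W(p)-F(z)\rangle$ satisfies

$$\frac{d\mathcal E}{dt}=-\left\langle \frac{m_t^2}{H}\right\rangle, \tag{8}$$

where the term containing $\dot y_0$ has dropped out because $\langle f\rangle=0$. Our main result is the following.

*Let the initial rift be smooth, with $|\varphi|<\varphi_g$, a finite number $N_0$ of apices, and $\mathcal E<0$. Then the number of apices never increases, and the rift approaches the set of steady zig-zags with $N\le N_0$ apices. Each of these obeys Eq. (5) with*

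$$A\ge p_g\left(\frac{L}{2N_0}-\delta\right). \tag{9}$$

The condition $\mathcal E<0$ is mild. Every rift that is not straight satisfies it once $\Gamma$ is small enough. For a small sinusoidal perturbation it is just the condition of linear instability. Equations (5) and (9) then show that, for a given initial rift, the final angle differs from $\varphi_g$ by an amount exponentially small in $1/\Gamma$, whatever the function $f$.

For the proof, note that the bounds on $z$ and $p$ make Eq. (1) uniformly parabolic. The solution exists for all times, and the derivatives of $z$ remain bounded [9]. Since $\mathcal E$ is bounded below and $H\le v-v_g$, Eq. (8) makes $\langle m_t^2\rangle$ integrable in time, and hence $m_t\to0$. Every limit profile of $z$ therefore solves $f(z)H(p)+\Gamma\varphi_x=0$. It cannot reach $|p|=p_g$, because by uniqueness for this ordinary differential equation it would then be an inclined line, which is not periodic. It cannot be straight, because its free energy is negative. It is thus one of the zig-zags (4).

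Next, the slope satisfies

$$p_t=\Gamma\left[\frac{p_x}{1+p^2}\right]_x+f(z)H'(p)\,p_x+f'(z)H(p)\,p .$$

By Sturm's theorem, the number of sign changes of a periodic solution of a linear homogeneous parabolic equation with smooth coefficients cannot increase [10]. The slope of a limit profile has only simple zeros, so $N\le N_0$ and $\lambda\ge L/N_0$. Equation (7) now gives Eq. (9), which completes the proof. Since the number of apices is even, they are lost in pairs, as in the experiment.

One need not wait for the final state to see the selected angle. From Eq. (1), $d\langle F\rangle/dt=\langle f^2H\rangle-\Gamma\langle f'p\,\varphi\rangle$, while $0\le F\le Lp_g/2$. For every initial rift and every time $T$ it follows that

$$\frac1T\int_0^T\langle f^2H\rangle\,dt\le\frac{Lp_g}{2T}+\Gamma\beta p_g\varphi_g . \tag{10}$$

Outside any fixed strip around the reference line, the time average of $H$ therefore becomes small after a time that does not grow as $\Gamma\to0$. Small $H$ means $|\varphi|\approx\varphi_g$.

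This conclusion does not depend on the infinite range of the feedback. Replace $z$ by $m-K*m$, where $K$ is any even probability density with second moment $\ell^2$. The quantity $\frac12\langle mz\rangle=\frac14\int K(\xi)\langle[m(x+\xi)-m(x)]^2\rangle d\xi$ lies between $0$ and $\ell^2p_g^2/4$. Its time derivative is $\langle zf(z)H\rangle-\Gamma\langle z_x\varphi\rangle$, with $|z_x|\le2p_g$. The time average of $\langle zf(z)H\rangle$ is then at most $\ell^2p_g^2/4T+2\Gamma p_g\varphi_g$, independently of $L$.

In Ref. [2] the geometrical law was fitted with $v_g=78.9\ \mu$m/sec up to $v=266\ \mu$m/sec, and with $116.9\ \mu$m/sec above it. In the present theory $v\cos\varphi$ always exceeds $v_g$, so both numbers are upper estimates. For small constant $\Gamma$ the steady correction in Eq. (5) does not explain the rise between them, but incomplete saturation may. The height $\max m-\min m$ grows no faster than $2(v-v_g)$. With $v_g=78.9\ \mu$m/sec, a full tooth then needs a plate displacement of at least $1.8\lambda$ at $v=177\ \mu$m/sec, and $5.0\lambda$ at $709\ \mu$m/sec. The published images at these two rates were both taken after about 25 cm. We have not attempted a fit.

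We turn now to coarsening. At a peak that lies below the reference line, Eq. (1) gives $m_t\le f(z)(v-v_g)<0$, so such a peak cannot stay in place. Its fate is clearest in the limit $\Gamma\to0$, where Eq. (1) is understood in the viscosity sense [11]. Consider a sharp zig-zag with slopes $\pm p_g$ and arbitrary flank lengths. On the flanks $H=0$. At a peak the subsolution condition is $f(z)H(q)\ge0$ for all $|q|\le p_g$, and at a trough the supersolution condition is the reverse inequality. Hence *a sharp zig-zag is stationary if and only if no peak lies below the reference line and no trough lies above it.*

Suppose that a zig-zag $Z$ with $N\ge4$ has one peak $P$, at height $y_P$, that violates this condition. Let $\lambda_1,\dots,\lambda_4$ be the lengths of four consecutive flanks, with $P$ between the second and the third. Prolong the first and the fourth until they meet, and call the resulting zig-zag $Z'$. It lies below $Z$ between the two troughs next to $P$ and coincides with $Z$ elsewhere. Let $y_Z>y_{Z'}$ be the two reference levels. We assume that $P$ and all troughs lie below $y_{Z'}$, and that all other peaks lie above $y_Z$.

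*Then $Z$ evolves into $Z'$ in a finite time. The peak and its two neighbors are replaced by one apex on the opposite side, the flank lengths change according to*

$$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)\to(\lambda_1+\lambda_3,\ \lambda_2+\lambda_4), \tag{11}$$

*and the rest of the rift does not move. The event takes at most $(\lambda_2+\lambda_3)p_g/c$, where $c=(v-v_g)f(y_{Z'}-y_P)$.*

To prove this, first solve Eq. (1) with $y_0$ clipped to the interval $[y_{Z'},y_Z]$. For every level in this interval, $Z'$ is a solution and $Z$ is a supersolution, so $Z'\le m\le Z$. Since $y_0$ is monotone in $m$, the clipping is never active, and we have the true solution.

Between the two troughs next to $P$, consider $M=\max(Z',\,y_P-ct)$. It lies above $m$ initially and at both ends. Since $M\le y_P$, the asymmetry on it satisfies $\psi\le-c/(v-v_g)$. A smooth function touching $M$ from below has time derivative $-\theta c$ and slope $q$ with $|q|\le(1-\theta)p_g$, for some $0\le\theta\le1$. Concavity gives $H(q)\ge\theta(v-v_g)$, so $-\theta c\ge\psi H(q)$ and $M$ is a supersolution. Thus $Z'\le m\le M$. Finally, $M=Z'$ as soon as $ct$ reaches $(\lambda_2+\lambda_3)p_g$, the depth of the new trough below $P$. The rule (11) follows from the parallelogram enclosed by $Z$ and $Z'$.

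If $\psi$ is treated as constant near $P$, the onset of the event is explicit. The peak opens into a circular arc of radius $|\psi|v_gt$, tangent to both flanks, whose top descends at $|\psi|(v-v_g)$. The sequence is the one reported in Ref. [2]: an apex turns into a moving front, removes its two neighbors, and reappears on the other side. The measured front speeds correspond to $|\psi|\lesssim0.4$, within the allowed range. The observed fronts were, however, straight and decelerating, and our model does not reproduce these two features.

The runs of Ref. [2] were too short to show what happens later. In the model, *every steady zig-zag with $N\ge4$ is unstable for $\Gamma>0$, so only a single tooth can be stable. As $\Gamma\to0$ at fixed $\lambda$, the largest growth rate $\sigma$ obeys*

$$\Gamma\ln\sigma\to-vF(\lambda p_g/2). \tag{12}$$

By Eqs. (5) and (7), this is also the limit of $\Gamma\ln(v\cos\varphi_0-v_g)$. The same exponential thus controls the instability and the deviation from the geometrical law.

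Linearizing Eq. (3) gives $\eta_t=H[(a\eta_x)_x+f'(z)(\eta-\bar\eta)]$, where $\bar\eta=\langle f'\eta\rangle/\langle f'\rangle$. This problem is self-adjoint with weight $1/H$, so that

$$\sigma=\max_\eta\frac{-Q(\eta)}{\int\eta^2H^{-1}dx},\qquad Q(\eta)=\int(a\eta_x^2-f'\eta^2)\,dx+\bar\eta^2\!\int f'dx .$$

For the lower bound we use a truncated translation mode, a standard device [12]. Let $x_1<x_2$ be adjacent troughs, which are distinct points of the period because $N\ge4$. Set $\eta_0=p$ between them and $\eta_0=0$ elsewhere. Since $ap_x=-f(z)$, we have $\bar\eta_0=0$ and $Q(\eta_0)=0$. Let $\zeta$ be a triangular bump of unit height and half-width $d\le\lambda$ centered at $x_1$, minus the same bump at $x_2$. Then $\bar\zeta=0$, and integration by parts gives the bilinear term $Q(\eta_0,\zeta)=[ap_x\zeta]_{x_1}^{x_2}=-2f(A)$. If $B$ is any upper bound for $\int a\zeta_x^2dx$, the function $\eta=\eta_0+2f(A)\zeta/B$ has

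$$Q(\eta)\le-4f(A)^2/B<0 .$$

This proves the instability. For small $\Gamma$, choose $d=\Gamma/v$. On the bumps $X\le p_g$, and Eq. (4) gives $H\ge(v-v_g)e^{-X}$ everywhere. We may therefore take $B=4ve^{p_g}/(v-v_g)$, which does not depend on $\Gamma$. Since also $1/H\le e^{vF(A)/\Gamma}/(v-v_g)$, we obtain $\sigma\ge\text{const}\times e^{-vF(A)/\Gamma}$.

For the upper bound, expand $\int a(\eta_x+g\eta/a)^2dx\ge0$, where $g$ is any periodic Lipschitz function. This gives

$$-Q(\eta)\le\int\left(f'-g_x+\frac{g^2}{a}\right)\eta^2dx .$$

Fix a small $\epsilon>0$. Take $g=2\beta(x-x_j)$ within a distance $\lambda/2-\epsilon$ of each apex $x_j$, and interpolate linearly across the gaps at the flank midpoints. Then $|g|\le2\beta s$, with $s$ the distance to the nearest apex. Equation (6) gives $s\le\text{const}\times\Gamma(Y+\sqrt Y)$, and Eq. (4) gives $H\le\text{const}\times e^{-Y}$. Hence $g^2/a=O(\Gamma)$ uniformly, and $g^2/a\le\beta$ for small $\Gamma$. The factor multiplying $\eta^2$ is then at most zero outside the gaps and at most $\beta\lambda/\epsilon$ inside them. In the gaps $|z|\le\epsilon p_g$, so Eq. (4) yields

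$$\sigma\le\frac{\beta\lambda\,(v-v_g)}{\epsilon\cos\varphi_g}\,e^{-v[F(A)-F(\epsilon p_g)]/\Gamma}.$$

Letting $\Gamma\to0$ and then $\epsilon\to0$, with $A\to\lambda p_g/2$ from Eq. (7), completes the proof of Eq. (12). The usual identification of $1/\sigma$ with the age of the pattern [13] suggests logarithmic coarsening, $F(A)\simeq(\Gamma/v)\ln t$. We have not proved this last step.

In conclusion, unequal sharing of the freezing wax is enough to create a zig-zag rift, to select its angle and to coarsen it, with no explicit stress field. The geometrical law follows as the limit of Eq. (5) for every sharing rule in our class. We have not derived that rule from heat transport or shrinkage, and the frozen, spiky regime lies outside the theory. Three predictions can be tested on image sequences without knowing $f$ or $\Gamma$. At a fixed spreading rate, taller steady teeth should be steeper. The apex that starts a fast coarsening event should lie on the wrong side of the reference line, which is the mean line of the rift when $f$ is linear. The flank lengths after the event should obey Eq. (11). Since the argument uses only the competition between an imposed and an intrinsic velocity, it may also apply to the zig-zag rifts of lava lakes [3].

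---

[1] D. W. Oldenburg and J. N. Brune, Science **178**, 301 (1972); J. Geophys. Res. **80**, 2575 (1975).

[2] R. Ragnarsson, J. L. Ford, C. D. Santangelo and E. Bodenschatz, Phys. Rev. Lett. **76**, 3456 (1996). All experimental numbers are quoted from the preprint, arXiv:chao-dyn/9510012.

[3] L. Karlstrom and M. Manga, J. Volcanol. Geotherm. Res. **154**, 317 (2006).

[4] R. F. Katz, R. Ragnarsson and E. Bodenschatz, New J. Phys. **7**, 37 (2005).

[5] T. Gerya, Science **329**, 1047 (2010); H. Su, J. Liao, S. Brune, T. Gerya and W. Leng, Commun. Earth Environ. (2026), doi:10.1038/s43247-026-03201-y.

[6] W. W. Mullins and R. F. Sekerka, J. Appl. Phys. **35**, 444 (1964).

[7] Z. Rakib and G. I. Sivashinsky, Combust. Sci. Technol. **54**, 69 (1987); H. Berestycki, S. Kamin and G. Sivashinsky, Interfaces Free Bound. **3**, 361 (2001).

[8] G. Giacomin and J. L. Lebowitz, Phys. Rev. Lett. **76**, 1094 (1996); A. B. Potapov and T. Hillen, J. Dyn. Differ. Equ. **17**, 293 (2005); Y. Dolak and C. Schmeiser, SIAM J. Appl. Math. **66**, 286 (2005).

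[9] The slope solves a uniformly parabolic equation in divergence form with bounded data, so it is Hölder continuous uniformly in time. The velocity $\dot y_0=\langle f'm_t\rangle/\langle f'\rangle$ is bounded, as one integration by parts shows. Schauder estimates then bound the higher derivatives. See O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, Providence, 1968).

[10] S. Angenent, J. Reine Angew. Math. **390**, 79 (1988).

[11] M. G. Crandall and P.-L. Lions, Trans. Amer. Math. Soc. **277**, 1 (1983). A supersolution satisfies $m_t\ge\psi H(m_x)$ with the derivatives of every smooth function touching it from below. A subsolution satisfies the reverse inequality for functions touching it from above. For prescribed continuous $y_0(t)$, a Lipschitz subsolution stays below a supersolution if it does so initially and on the lateral boundary. Since $y_0$ changes by no more than the largest change of $m$, Gronwall's inequality makes the solution of the coupled problem unique, and this solution is the limit $\Gamma\to0$.

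[12] J. Carr, M. E. Gurtin and M. Slemrod, Arch. Rational Mech. Anal. **86**, 317 (1984).

[13] P. Politi and C. Misbah, Phys. Rev. Lett. **92**, 090601 (2004).
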